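\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bN}{\mathbf{N}}

\begin{document}

\title[A short proof of the emergence of host dormancy]{A short proof of the emergence of host dormancy\\ during a persistent virus epidemic}
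\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{.5cm}

\begin{quote}
{\small {\bf Abstract:} A single microbial host that can evade infection by becoming dormant enters a large host--virus population at a stable equilibrium. Blath and T\'obi\'as determined when its descendants can invade, how likely this is, and how long success and failure take. We give a short, self-contained proof of their theorem under the original hypotheses. The proof applies Dynkin's formula to four explicit functions at one stopping time. It uses no coupling, no large deviations, no limit theorem for branching processes and no approximation by solutions of differential equations. The main simplification comes from an indefinite quadratic form, which controls the residents and the composition of the mutant population simultaneously. The argument also covers the reverse invasion direction and gives the invasion probabilities in closed form.}
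\end{quote}

\section{Introduction}

\subsection{Motivation and background}
Some microbes respond to contact with a virus by becoming dormant, and thereby avoid infection. Blath and T\'obi\'as \cite{BT25} showed that such a trait can spread from one individual during a persistent epidemic, even if it lowers the birth rate. Their main result, \cite[Theorem 3.1]{BT25}, identifies the probability and the duration of this invasion for large carrying capacity $K$.

Their proof follows the scheme of \cite{C06,C+21} and has three parts.
\begin{itemize}
\item \emph{The residents} are coupled with two auxiliary chains, which are kept near the equilibrium by Freidlin--Wentzell estimates \cite[Lemma B.1]{BT25}.
\item \emph{The mutants} are enclosed between two three-type branching processes until their number is $0$ or about $\eps K$, and limit theorems for these processes are applied \cite[Proposition B.2]{BT25}.
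\item \emph{The whole population} is then approximated by a dynamical system, which makes each mutant sub-type macroscopic \cite[Proposition B.3]{BT25}.
\end{itemize}
The parts are joined by the strong Markov property, and finally $\eps$ is sent to $0$. Our purpose is to replace all of this by a few generator computations in one fixed neighbourhood of the equilibrium. No result of \cite{BT25} is used.

\subsection{The stochastic individual-based model}
There are resident hosts (type 1), mutant hosts (type 2) and virions (type 3). Hosts are active (a) or infected (i), and mutants can also be dormant (d). We split the types into
\[ \Rcal=\{1a,1i,3\} \qquad\text{and}\qquad \Mcal=\{2a,2d,2i\}. \]
Let $\bN^K(t)=(N^K_j(t))_{j\in\Rcal\cup\Mcal}$ be the vector of population sizes at time $t$, divided by $K$. The parameters are $\lambda_1,\lambda_2,\mu_1,\mu_3,C,D,r,v,\sigma>0$, $\kappa\ge0$, $q\in(0,1)$ and $m\in\N$. (The biologically motivated ordering $\mu_1<\lambda_2<\lambda_1$ will not be needed.) In the state $\bn=(n_{1a},n_{1i},n_{2a},n_{2d},n_{2i},n_3)$, individuals act at the following rates, where $k\in\{1,2\}$.
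\begin{enumerate}[(I)]
\item \emph{Birth and death.} An active host of type $k$ produces a copy of itself at rate $\lambda_k$ and dies at rate
$\mu(\bn):=\mu_1+C(n_{1a}+n_{1i}+n_{2a}+n_{2d}+n_{2i})$.
\item \emph{Virus contact.} An active host meets a virion at rate $Dn_3$. A type 2a host then turns into type 2d with probability $q$, and the virion remains. In all other cases the host becomes infected and the virion disappears.\footnote{This is the role of $q$ in the diagrams, differential equations and theorems of \cite{BT25}. The verbal description of virus contacts there interchanges $q$ and $1-q$.}
\item \emph{Recovery and lysis.} An infected host becomes active at rate $r$ and is replaced by $m$ virions at rate $v$.
\item \emph{End of dormancy.} A dormant host becomes active at rate $\sigma$ and dies at rate $\kappa\mu_1$.
\item \emph{Degradation.} A virion disappears at rate $\mu_3$.
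\end{enumerate}
Thus $\bN^K$ is a Markov chain with a generator of the form
\begin{equation}\label{generator}
\Lcal f(\bn)=K\sum_{\ell}a_\ell(\bn)\big(f(\bn+\ell/K)-f(\bn)\big),
\end{equation}
where $\ell$ runs over finitely many integer vectors and the $a_\ell$ are polynomials not depending on $K$. We abbreviate the rates of leaving dormancy and infection by
\[ \alpha:=\kappa\mu_1+\sigma, \qquad \gamma:=r+v. \]

\subsection{Large populations: The drift and the resident equilibrium}
For $\bn\in\R^6$, let $\bn_\Mcal$ be the row vector $(n_{2a},n_{2d},n_{2i})$. The drift $F=\sum_\ell \ell\, a_\ell$ of the chain is
\begin{equation}\label{drift}
\begin{aligned}
F_{1a}(\bn)&=n_{1a}\big(\lambda_1-\mu(\bn)-Dn_3\big)+rn_{1i},\\
F_{1i}(\bn)&=Dn_3n_{1a}-\gamma n_{1i},\\
F_{3}(\bn)&=mv(n_{1i}+n_{2i})-Dn_3\big(n_{1a}+(1-q)n_{2a}\big)-\mu_3n_3,\\
F_\Mcal(\bn)&=\bn_\Mcal J(\bn),
\end{aligned}
\end{equation}
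where
\[
J(\bn)=\begin{pmatrix}\lambda_2-\mu(\bn)-Dn_3&qDn_3&(1-q)Dn_3\\ \sigma&-\alpha&0\\ r&0&-\gamma\end{pmatrix}.
\]
A persistent epidemic is described by the following assumption, which is what \cite{BT25} calls a coordinatewise positive and asymptotically stable resident equilibrium.
\begin{quote}
{\bf (Stab)} $F$ has a zero $\bn^*=(n_{1a}^*,n_{1i}^*,0,0,0,n_3^*)$ with $n_j^*>0$ for $j\in\Rcal$, and all eigenvalues of $(\partial_kF_j(\bn^*))_{j,k\in\Rcal}$ have negative real parts.
\end{quote}
We write $J^*:=J(\bn^*)$ and
\begin{equation}\label{Delta}
\Delta:=\lambda_2-\lambda_1+qDn_3^*\Big(\frac{\sigma}{\alpha}-\frac{r}{\gamma}\Big)
=\frac{qDn_3^*(v\sigma-r\kappa\mu_1)}{(r+v)(\kappa\mu_1+\sigma)}-(\lambda_1-\lambda_2).
\end{equation}
The conditions $(\mathrm{Inv}_{2\rightarrow1,3})$ and $(\mathrm{Inv}_{2\nrightarrow1,3})$ of \cite{BT25} read $\Delta>0$ and $\Delta<0$.

\subsection{Informal statement of the main result and idea of the proof}
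If $\Delta>0$, then one active mutant invades with probability close to $\Delta/\lambda_2$, and it takes time about $(\log K)/\lambda^*$ to do so, where $\lambda^*$ is the largest eigenvalue of $J^*$. If $\Delta<0$, it fails with high probability. Failure takes time $o(\log K)$ in both cases. The precise statement is Theorem~\ref{thm-main}.

For $\Delta>0$, the point $\bn^*$ is a saddle of $\dot\bn=F(\bn)$ with exactly one unstable direction, and all three mutant coordinates of this direction are positive. A quadratic Lyapunov function keeps the chain within distance $o(1)$ of a cone around this direction. In the cone, each mutant density is comparable to the distance from $\bn^*$. This has two consequences: the residents are at equilibrium while the mutants are rare, and all mutant sub-types are already macroscopic when the chain leaves a small ball around $\bn^*$. A separate deterministic phase is therefore unnecessary.

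\subsection{Organization of the paper}
Section~\ref{sec-dyn} contains the linear algebra, including the construction of the quadratic form. Section~\ref{sec-main} states the theorems for both invasion directions and outlines the probabilistic argument. Section~\ref{sec-discussion} relates the proof to earlier work. The probabilistic argument is written out in Appendix~\ref{app-proof} and adapted to the reverse direction in Appendix~\ref{app-reverse}.

\section{Results on the dynamical system}\label{sec-dyn}

\subsection{The growth rate and a quadratic Lyapunov function}
Throughout this section we assume (Stab). The Euclidean norm is denoted by $|\cdot|$.

\begin{prop}[Spectrum of $J^*$]\label{prop-spectrum}
The eigenvalues of $J^*$ are real. The largest one, $\lambda^*$, is simple, has the sign of $\Delta$, and has coordinatewise positive left and right eigenvectors. The other two are negative.
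\end{prop}

We let $u=(u_j)_{j\in\Mcal}$ be the right eigenvector for $\lambda^*$ with $\min_ju_j=1$.

\begin{prop}[The quadratic form]\label{prop-Q}
If $\Delta\ne0$, there are a quadratic form $Q$ on $\R^6$ and constants $\eps_0>0$, $b\ge1$ such that
\begin{align}
\nabla Q(\xi)\cdot F(\bn^*+\xi)&\le0 &&\text{whenever }|\xi|\le\eps_0,\label{Q1}\\
|\xi|^2&\le Q(\xi)+b\,\xi_j^2 &&\text{for all }\xi\in\R^6\text{ and each }j\in\Mcal.\label{Q2}
\end{align}
\end{prop}

\begin{remark}[Interpretation]
The cone mentioned in the introduction is $\bn^*+\{Q\le0\}$. By \eqref{Q1}, the drift near $\bn^*$ does not lead out of it. By \eqref{Q2}, within the cone any one mutant coordinate controls the whole displacement from $\bn^*$.
\end{remark}

\subsection{Proof of Propositions~\ref{prop-spectrum} and~\ref{prop-Q}}

\begin{proof}[Proof of Proposition~\ref{prop-spectrum}]
Let $\Lambda=\operatorname{diag}\big(1,\sqrt{qDn_3^*/\sigma},\sqrt{(1-q)Dn_3^*/r}\big)$. Then $\Lambda J^*\Lambda^{-1}$ is symmetric, so $J^*$ is diagonalizable with real eigenvalues. For $\theta>\theta_0:=-\min\{\alpha,\gamma\}$, the last two rows of $J^*x=\theta x$ say that $x$ is a multiple of $(1,\frac{\sigma}{\theta+\alpha},\frac{r}{\theta+\gamma})^\top$. For such $x\neq0$, the first row says that $\theta=g(\theta)$, where
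\begin{equation}\label{gdef}
g(\theta):=\lambda_2-\mu(\bn^*)-Dn_3^*\Big(1-\frac{q\sigma}{\theta+\alpha}-\frac{(1-q)r}{\theta+\gamma}\Big).
\end{equation}
On $(\theta_0,\infty)$, the function $g(\theta)-\theta$ decreases strictly from $+\infty$ to $-\infty$. Hence this interval contains exactly one eigenvalue $\lambda^*$, which is simple, has a positive right eigenvector and has the sign of $g(0)$. The other eigenvalues are at most $\theta_0<0$. The last two columns of $J^*$ show that the left eigenvectors for $\lambda^*$ are the multiples of $(1,\frac{qDn_3^*}{\lambda^*+\alpha},\frac{(1-q)Dn_3^*}{\lambda^*+\gamma})$. Finally, $F_{1a}(\bn^*)=F_{1i}(\bn^*)=0$ gives $\mu(\bn^*)+Dn_3^*=\lambda_1+Dn_3^*r/\gamma$, and therefore
\begin{equation}\label{g0}
g(0)=\Delta.
\end{equation}
Thus $\lambda^*$ has the sign of $\Delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-Q}]
Let $A$ be the Jacobi matrix of $F$ at $\bn^*$. Since $F(\bn^*+\xi)=A\xi+O(|\xi|^2)$, property \eqref{Q1} follows if the quadratic form $\nabla Q(\xi)\cdot A\xi$ is negative definite.

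By \eqref{drift} we have $(A\xi)_\Mcal=\xi_\Mcal J^*$. So $A$ is block triangular, and its eigenvalues are those of the matrix in (Stab) together with those of $J^*$. Apart from $\lambda^*$, they all have negative real parts. On the stable subspace $S$ of $A$, the quadratic form
\[ V(y):=\int_0^\infty|\ee^{tA}y|^2\dd t \]
is finite and positive definite, and $\frac{\mathrm d}{\mathrm dt}V(\ee^{tA}y)\big|_{t=0}=-|y|^2$. If $\Delta<0$, then $S=\R^6$, and a large multiple of $V$ has both required properties.

If $\Delta>0$, then $\R^6=S\oplus\R w$, where $Aw=\lambda^*w$. We have $w_\Mcal\ne0$, because $\lambda^*$ is not an eigenvalue of the matrix in (Stab). Thus $w_\Mcal$ is a left eigenvector of $J^*$ for $\lambda^*$, and $w_j\neq0$ for all $j\in\Mcal$. Write $\xi=y+hw$ with $y\in S$ and $h\in\R$. Since $h=(\xi_j-y_j)/w_j$ for $j\in\Mcal$, there is $b\ge1$ such that
\[ |\xi|^2+h^2\le b\big(|y|^2+\xi_j^2\big)\qquad\text{for all }\xi\in\R^6,\ j\in\Mcal. \]
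Choose $B>0$ with $BV(y)\ge b|y|^2$ on $S$, and put
\[ Q(\xi):=BV(y)-h^2. \]
Then \eqref{Q2} holds, and $\nabla Q(\xi)\cdot A\xi=-B|y|^2-2\lambda^*h^2$ is negative definite.
\end{proof}

\section{Main results on the stochastic individual-based model}\label{sec-main}

\subsection{Statement of results}
For $\beta>0$ let
\[ T_\beta:=\inf\{t\ge0\colon N_j^K(t)>\beta\text{ for all six types }j\}, \]
and for $k\in\{1,2\}$ let $T_0^k$ be the first time at which there is no host of type $k$ in any state.

\subsubsection{Invasion of type 2}
Let $(s_{2a},s_{2d},s_{2i})$ be the coordinatewise smallest positive solution of
\begin{equation}\label{ext}
\begin{aligned}
0&=\lambda_2(s_{2a}^2-s_{2a})+\mu(\bn^*)(1-s_{2a})+Dn_3^*\big(qs_{2d}+(1-q)s_{2i}-s_{2a}\big),\\
0&=\kappa\mu_1(1-s_{2d})+\sigma(s_{2a}-s_{2d}),\\
0&=v(1-s_{2i})+r(s_{2a}-s_{2i}).
\end{aligned}
\end{equation}
We solve this system in Section~\ref{sec-ext}. The following is \cite[Theorem 3.1]{BT25}, with the value of $s_{2a}$ made explicit.

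\begin{theorem}[Invasion of type 2]\label{thm-main}
Assume {\rm(Stab)} and $\Delta\ne0$. Suppose that $\bN^K_\Mcal(0)=(1/K,0,0)$ and that $\bN^K(0)\to\bn^*$ in probability. There is $\beta_0>0$, depending only on the parameters, such that for every $\beta\in(0,\beta_0)$,
\[ \lim_{K\to\infty}\P(T_\beta<T_0^2)=1-s_{2a}\qquad\text{and}\qquad\lim_{K\to\infty}\P(T_0^2<T_\beta)=s_{2a}. \]
Moreover, the following hold as $K\to\infty$.
\begin{enumerate}[(I)]
\item If $\Delta<0$, then $s_{2a}=1$.
\item If $\Delta>0$, then $s_{2a}=1-\Delta/\lambda_2\in(0,1)$ and $\lambda^*>0$. Given $\{T_\beta<T_0^2\}$, the ratio $T_\beta/\log K$ tends to $1/\lambda^*$ in probability.
\item For either sign of $\Delta$, given $\{T_0^2<T_\beta\}$, the ratio $T_0^2/\log K$ tends to $0$ in probability.
\end{enumerate}
\end{theorem}

\begin{remark}[Size of the error]
No rate of convergence of the initial states is assumed. If they are deterministic and within $O(1/\log K)$ of $\bn^*$, then estimate \eqref{final} below gives more: $T_\beta-(\log K)/\lambda^*$ in (II) and $T_0^2$ in (III) are tight under the respective conditional laws.
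\end{remark}

\subsubsection{Invasion of type 1}
The same proof yields the companion result \cite[Theorem 3.5]{BT25}.

\begin{theorem}[Invasion of type 1]\label{thm-reverse}
Let $\wt\bn=(0,0,\wt n_{2a},\wt n_{2d},\wt n_{2i},\wt n_3)$ be a zero of $F$ whose last four coordinates are positive, and suppose that all eigenvalues of the corresponding $4\times4$ block of the Jacobi matrix have negative real parts. Assume that
\[ \wt\Delta:=\lambda_1-\lambda_2-qD\wt n_3\Big(\frac\sigma\alpha-\frac r\gamma\Big)\ne0, \]
that $(N_{1a}^K(0),N_{1i}^K(0))=(1/K,0)$, and that $\bN^K(0)\to\wt\bn$ in probability. Then the conclusions of Theorem~\ref{thm-main} hold with $T_0^1,\wt\Delta,\lambda_1,\wt\lambda,s_{1a}$ in place of $T_0^2,\Delta,\lambda_2,\lambda^*,s_{2a}$. Here $\wt\lambda$ is the largest eigenvalue of the matrix $\wt J(\wt\bn)$ from \eqref{Jtilde}, and $(s_{1a},s_{1i})$ is the smallest positive solution of \eqref{ext1}.
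\end{theorem}

\subsection{The extinction equations}\label{sec-ext}
The system \eqref{ext} describes the extinction probabilities of the branching process obtained by freezing the mutants' rates at $\bn^*$. We use only the equations themselves. Put $p=1-s_{2a}$. The last two equations give
\[ 1-s_{2d}=\frac{\sigma}{\alpha}\,p,\qquad 1-s_{2i}=\frac{r}{\gamma}\,p. \]
By \eqref{gdef} and \eqref{g0}, the first one then becomes $p(\lambda_2p-\Delta)=0$. The root $p=0$ gives the solution $(1,1,1)$. If $\Delta<0$, the root $p=\Delta/\lambda_2$ gives a solution with all coordinates above $1$. If $\Delta>0$, it gives a solution in $(0,1)^3$, because $\Delta=g(0)<\lambda_2$. This proves the assertions about the value of $s_{2a}$ in Theorem~\ref{thm-main}.

\subsection{Outline of the proof of Theorem~\ref{thm-main}}
Let $H$ be the number of mutants, counted with the weights $u_j$, and let $Y$ be $H$ plus a large constant. We stop the chain at the first time $\tau$ at which the invasion has succeeded or failed, or the chain has left a small ball around $\bn^*$ or a slight enlargement of the cone. Then we apply Dynkin's formula as follows.
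\begin{itemize}
\item[i)] \emph{Duration.} The function $\log Y$ has drift $\lambda^*$, up to an error $o(1)+O(Y/K+1/Y)$. The bounded function $Y/K-1/Y$ shows that the time integral of $Y/K+1/Y$ has bounded mean. Hence $\lambda^*\tau=\log Y(\tau)+o(\log K)$. This one relation covers success and failure, for both signs of $\lambda^*$.
\item[ii)] \emph{Exit position.} The function $Q$ shows that the chain is unlikely to leave the enlarged cone in so short a time. Within this cone it cannot leave the ball without all six types being macroscopic.
\item[iii)] \emph{Probability.} The function $\prod_{j\in\Mcal}s_j^{Kn_j}$ is nearly harmonic. It equals $1$ upon failure and is exponentially small upon success.
\end{itemize}

\section{Discussion}\label{sec-discussion}

\subsection{Related literature}
The model and both theorems are due to Blath and T\'obi\'as \cite{BT25}. Comparison with branching processes, as in \cite{C06}, remains the usual route to results of this kind; see the exposition \cite{BK26} and the recent applications to dormancy in a Moran model \cite{BLT26} and to periodic residents \cite{BMST26}.

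The closest general result that we know is that of Barbour, Hamza, Kaspi and Klebaner \cite{BHKK15}. They treat supercritical invaders with several types when the residents start within $K^{-5/12}$ of equilibrium, combining a total variation coupling to a branching process with a deterministic approximation over times of order $\log K$. For one resident and one mutant type, Bansaye, Erny and M\'el\'eard \cite{BEM22} obtain limit laws for hitting times, again through branching and deterministic approximations. Both papers describe the trajectory much more precisely than we do, at the price of considerably longer proofs. Our argument gives no limit law for the fluctuations of $T_\beta$, and, like \cite{BT25}, it excludes the critical case $\Delta=0$.

\subsection{Remarks on the origin of the ingredients}
Each of our test functions has a classical precedent. Indefinite quadratic forms at a saddle come from the instability theorems of Lyapunov and Chetaev, see \cite[Chapter 4]{Kh02}. Exit from a saddle along the unstable direction in logarithmic time was established for diffusions by Kifer \cite{Ki81}. Lyapunov functions and martingale estimates are used in \cite{CJM14,CHLM16} to keep a population near a stable equilibrium. Dynkin's formula for a linear function of the mutant population appears in \cite{C+21} and in the proof of \cite[Lemma B.1]{BT25}. Logarithms and negative powers are standard test functions in Lamperti's method \cite{MPW17}. The product in Step iii) is the extinction martingale of branching process theory \cite{AN72}, and related exponential functions underlie Moran-type bounds on fixation probabilities \cite{CAMR16}.

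What we add is their combination through inequality \eqref{Q2}. It bounds the residents' deviation in terms of the \emph{current} mutant density, rather than a threshold for that density. The resulting errors can be integrated in time, and so the radius of the ball never has to be sent to zero.

\appendix

\section{Proof of Theorem~\ref{thm-main}}\label{app-proof}

We use Dynkin's formula with its second-moment companion (see e.g.\ \cite{DN08}). Let $X$ be a continuous-time Markov chain on a finite set, with generator $\Lcal$. For a function $f$, let $\Gamma f(x)$ be the sum, over the transitions out of $x$, of the rate times the squared increment of $f$. For every stopping time $\tau$ with finite mean,
\begin{equation}\label{dynkin}
f(X_\tau)=f(X_0)+\int_0^\tau\Lcal f(X_t)\dd t+M,\qquad \E[M]=0,\qquad \E[M^2]=\E\int_0^\tau\Gamma f(X_t)\dd t.
\end{equation}

Until the last paragraph of this appendix, the initial states are deterministic. For a constant $\varrho\ge1$ to be fixed shortly, consider the following functions of the state $\bn$:
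\[ \xi=\bn-\bn^*,\qquad z=K\bn_\Mcal\in\N_0^3,\qquad H=zu,\qquad Y=\varrho+H. \]
We write $\xi(t)$, $Y(t)$ and so on for their values at $\bN^K(t)$. Note that $H\ge z_{2a}+z_{2d}+z_{2i}$.

\begin{lemma}\label{lem-taylor}
There is a constant $c_1$, independent of $K$ and $\varrho\geq 1$, such that in all states with $|\xi|\le1$ and for each of the functions $f(x)=x$, $f(x)=\log x$ and $f(x)=-1/x$,
\begin{equation}\label{taylor}
\big|\Lcal [f(Y)]-\lambda^*Hf'(Y)\big|\le c_1\Big(|\xi|+\frac1Y\Big)Hf'(Y),\qquad \Gamma[\log Y]\le\frac{c_1}{Y}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{drift} and $J^*u=\lambda^*u$, we have $\Lcal Y=zJ(\bn)u=\lambda^*H+O(|\xi|H)$. The transitions that change $Y$ have total rate $O(H)$ and change it by $O(1)$. Since $Y\ge1$ in every state, its values before and after a jump differ by a bounded factor. As $|f''(x)|\le2f'(x)/x$, Taylor's formula gives
\[ \Lcal[f(Y)]=f'(Y)\Lcal Y+O\big(Hf'(Y)/Y\big), \]
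which proves the first bound. The increments of $\log Y$ are $O(1/Y)$, so $\Gamma[\log Y]=O(H/Y^2)$, which proves the second.
\end{proof}

We now fix $\eps>0$ and $\varrho\ge1$, once and for all, such that
\begin{equation}\label{choice}
\eps\le\min\{1,\eps_0\},\qquad 2\eps\le\min_{j\in\Rcal}n_j^*,\qquad c_1(\eps+1/\varrho)\le|\lambda^*|/2.
\end{equation}
Put $\beta_0:=\eps/\sqrt b\le\eps$ and let $\beta\in(0,\beta_0)$. From now on, $K$ is large, and $c$ denotes finite constants that may depend on these choices but not on $K$. Define
\[ \delta:=\big(|Q(\xi(0))|+K^{-1/4}\big)^{1/2}, \]
which tends to $0$ as $K\to\infty$, and
\[ R:=\inf\{t\ge0\colon|\xi(t)|\ge\eps\ \text{ or }\ Q(\xi(t))\ge\delta^2\},\qquad \tau:=T_\beta\wedge T_0^2\wedge R. \]
Up to and including time $\tau$ we have
\begin{equation}\label{upto}
|\xi|\le\eps+c/K\qquad\text{and}\qquad1\le Y\le cK.
\end{equation}
In particular, the stopped chain has a finite state space. Strictly before $\tau$ we have $H\ge1$, $|\xi|<\eps$ and $Q(\xi)<\delta^2$. Using \eqref{Q2} and $0\le\xi_{2a}\le Y/K$, we get
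\begin{equation}\label{before}
Y\le(\varrho+1)H\qquad\text{and}\qquad|\xi|\le\delta+\sqrt b\,Y/K\qquad\text{on }[0,\tau).
\end{equation}

The next lemma is {\bf Step i)}.

\begin{lemma}\label{lem-time}
We have $\E[\tau]\le c\log K$, as well as
\begin{align}
\E\int_0^\tau\Big(\frac{Y(t)}K+\frac1{Y(t)}\Big)\dd t&\le c,\label{occupation}\\
\E\big|\log Y(\tau)-\lambda^*\tau\big|&\le c(1+\delta\log K).\label{clock}
\end{align}
\end{lemma}

\begin{proof}
Let $G=(Y/K-1/Y)/\lambda^*$. By \eqref{taylor}, \eqref{choice} and \eqref{before}, for either sign of $\lambda^*$,
\[ \Lcal G\ge\frac H2\Big(\frac1K+\frac1{Y^2}\Big)\ge\frac1{2(\varrho+1)}\Big(\frac YK+\frac1Y\Big)\qquad\text{on }[0,\tau). \]
By \eqref{upto}, $|G|\le c$ up to time $\tau$. Applying \eqref{dynkin} at $\tau\wedge t$ and letting $t\to\infty$ gives \eqref{occupation}. The integrand there is at least $1/K$, so $\E[\tau]<\infty$.

Next take $f=\log$ in \eqref{taylor}. Since $H/Y=1-\varrho/Y$, it follows with \eqref{before} that
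\[ \big|\Lcal[\log Y]-\lambda^*\big|\le c\Big(\delta+\frac YK+\frac1Y\Big)\qquad\text{on }[0,\tau). \]
Apply \eqref{dynkin} to $\log Y$. The initial value $\log(\varrho+u_{2a})$ is a constant, and $\E[M^2]\le c$ by \eqref{taylor} and \eqref{occupation}. Using \eqref{occupation} also for the integral term, we obtain
\begin{equation}\label{preclock}
\E\big|\log Y(\tau)-\lambda^*\tau\big|\le c\big(1+\delta\,\E[\tau]\big).
\end{equation}
Together with \eqref{upto}, this gives $|\lambda^*|\E[\tau]\le\log K+c+c\delta\,\E[\tau]$. As $\delta\to0$, we conclude that $\E[\tau]\le c\log K$. Inserting this into \eqref{preclock} proves \eqref{clock}.
\end{proof}

In {\bf Step ii)} we show that the auxiliary time $R$ is unlikely to come first.

\begin{lemma}\label{lem-exit}
We have $\P(\tau=T_\beta\wedge T_0^2)\to1$ as $K\to\infty$.
\end{lemma}

\begin{proof}
Since $Q$ is quadratic, \eqref{generator} and \eqref{Q1} give, before $\tau$,
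\[ \Lcal[Q(\xi)]=\nabla Q(\xi)\cdot F(\bn)+\frac1K\sum_\ell a_\ell(\bn)Q(\ell)\le\frac cK. \]
Also $\Gamma[Q(\xi)]\le c/K$, because the increments are $O(1/K)$ and the total rate is $O(K)$. By \eqref{dynkin} and Lemma~\ref{lem-time},
\[ \E\Big[\big(Q(\xi(\tau))-Q(\xi(0))\big)^+\Big]\le\frac{c\,\E[\tau]}K+\Big(\frac{c\,\E[\tau]}K\Big)^{1/2}=o(K^{-1/4}). \]
By Markov's inequality and the definition of $\delta$, the event $\{Q(\xi(\tau))<\delta^2\}$ has probability tending to $1$.

Suppose that this event occurs and that $\tau=R$. Then $|\xi(\tau)|\ge\eps$. For large $K$, \eqref{Q2} yields
\[ N_j^K(\tau)^2\ge\frac{\eps^2-\delta^2}{b}>\beta^2\qquad\text{for }j\in\Mcal, \]
while \eqref{choice} and \eqref{upto} yield $N_j^K(\tau)\ge\eps-c/K>\beta$ for $j\in\Rcal$. Hence $\tau=T_\beta$.
\end{proof}

{\bf Step iii)} identifies the probability of failure when $\Delta>0$.

\begin{lemma}\label{lem-prob}
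If $\Delta>0$, then $\P(\tau=T_0^2)\to s_{2a}$ as $K\to\infty$.
\end{lemma}

\begin{proof}
Let $\varphi=\prod_{j\in\Mcal}s_j^{z_j}$. By Section~\ref{sec-ext}, all $s_j$ lie in $(0,1)$, so $\varphi\le\ee^{-\eta H}$ for some constant $\eta>0$. Let $\Phi_{2a}(\bn),\Phi_{2d}(\bn),\Phi_{2i}(\bn)$ be the three right-hand sides of \eqref{ext} with $\bn$ in place of $\bn^*$. The transition rates give
\[ \Lcal\varphi=\varphi\sum_{j\in\Mcal}\frac{z_j}{s_j}\,\Phi_j(\bn). \]
Each $\Phi_j$ is affine and vanishes at $\bn^*$. By \eqref{before} and the boundedness of $Y^3\ee^{-\eta H}$,
\[ |\Lcal\varphi|\le c\,|\xi|\,Y\ee^{-\eta H}\le c\Big(\delta+\frac1K\Big)\frac1Y\qquad\text{on }[0,\tau). \]
Since $\varphi(0)=s_{2a}$, \eqref{dynkin} and \eqref{occupation} show that $|\E[\varphi(\tau)]-s_{2a}|\le c(\delta+1/K)\to0$. Now $\varphi(\tau)=1$ if $\tau=T_0^2$, and $\varphi(\tau)\le\ee^{-\eta\beta K}$ if $\tau=T_\beta$. As $0\le\varphi\le1$, the claim follows from Lemma~\ref{lem-exit}.
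\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The sign of $\lambda^*$ and the value of $s_{2a}$ were found in Proposition~\ref{prop-spectrum} and Section~\ref{sec-ext}. On $\{\tau=T_\beta\}$ we have $\beta K\le Y(\tau)\le cK$, and on $\{\tau=T_0^2\}$ we have $Y(\tau)=\varrho$. So \eqref{clock} gives
\begin{equation}\label{final}
\E\big[|\log K-\lambda^*T_\beta|;\ \tau=T_\beta\big]+\E\big[T_0^2;\ \tau=T_0^2\big]\le c(1+\delta\log K)=o(\log K).
\end{equation}
If $\Delta<0$, then $\lambda^*<0$ and the first integrand is at least $\log K$, whence $\P(\tau=T_\beta)\to0=1-s_{2a}$. If $\Delta>0$, then Lemma~\ref{lem-prob} applies. Since $\tau<\infty$ almost surely and type 2 cannot be extinct and macroscopic at once, we have, up to null sets,
\[ \{\tau=T_\beta\}\subseteq\{T_\beta<T_0^2\}\qquad\text{and}\qquad\{\tau=T_0^2\}\subseteq\{T_0^2<T_\beta\}. \]
The two events on the right are disjoint, and by Lemma~\ref{lem-exit} the probabilities of the two events on the left add up to $1-o(1)$. Thus each inclusion is an equality up to an event of vanishing probability. For either sign of $\Delta$, it follows that
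\begin{equation}\label{limits1}
\P(T_\beta<T_0^2)\to1-s_{2a},\qquad\P(T_0^2<T_\beta)\to s_{2a}.
\end{equation}
Moreover, Markov's inequality applied to \eqref{final} shows that for every $\zeta>0$,
\begin{equation}\label{limits2}
\P\Big(T_\beta<T_0^2,\ \Big|\frac{T_\beta}{\log K}-\frac1{\lambda^*}\Big|>\zeta\Big)\to0,\qquad
\P\Big(T_0^2<T_\beta,\ \frac{T_0^2}{\log K}>\zeta\Big)\to0.
\end{equation}

We have proved \eqref{limits1} and \eqref{limits2} along every deterministic sequence of admissible initial states converging to $\bn^*$, with the same $\beta_0$. They extend to initial states converging in probability: condition on $\bN^K(0)$, pass to almost surely convergent subsequences and use bounded convergence. Dividing \eqref{limits2} by the probabilities in \eqref{limits1}, whose limits are positive in the cases concerned, gives the conditional assertions in (II) and (III).
\end{proof}

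\section{Proof of Theorem~\ref{thm-reverse}}\label{app-reverse}

Now take $\Mcal=\{1a,1i\}$ and $\Rcal=\{2a,2d,2i,3\}$. By \eqref{drift}, $F_\Mcal(\bn)=\bn_\Mcal\wt J(\bn)$ with
\begin{equation}\label{Jtilde}
\wt J(\bn)=\begin{pmatrix}\lambda_1-\mu(\bn)-Dn_3&Dn_3\\ r&-\gamma\end{pmatrix},
\end{equation}
and the extinction equations are\footnote{The death rate $\mu(\wt\bn)$ includes competition from dormant hosts, as in the branching process of \cite[Section 3.2.2]{BT25}. The term $C\wt n_{2d}$ is missing from the extinction equation displayed there.}
\begin{equation}\label{ext1}
\begin{aligned}
0&=\lambda_1(s_{1a}^2-s_{1a})+\mu(\wt\bn)(1-s_{1a})+D\wt n_3(s_{1i}-s_{1a}),\\
0&=v(1-s_{1i})+r(s_{1a}-s_{1i}).
\end{aligned}
\end{equation}
The matrix $\wt J(\wt\bn)$ is symmetrized by $\operatorname{diag}(1,\sqrt{D\wt n_3/r})$. Its eigenvalues in $(-\gamma,\infty)$ are the solutions of
\[ \theta=\wt g(\theta):=\lambda_1-\mu(\wt\bn)-D\wt n_3\Big(1-\frac r{\theta+\gamma}\Big). \]
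As before there is exactly one, $\wt\lambda$. It is simple, it has the sign of $\wt g(0)$, and it has the positive right and left eigenvectors $(1,r/(\wt\lambda+\gamma))^\top$ and $(1,D\wt n_3/(\wt\lambda+\gamma))$. The other eigenvalue is at most $-\gamma$. The type 2 coordinates of $F(\wt\bn)=0$ give
\[ \mu(\wt\bn)+D\wt n_3=\lambda_2+D\wt n_3\Big(\frac{q\sigma}\alpha+\frac{(1-q)r}\gamma\Big), \]
so that $\wt g(0)=\wt\Delta$; in particular $\wt\Delta<\lambda_1$. With $p=1-s_{1a}$, the system \eqref{ext1} becomes $1-s_{1i}=rp/\gamma$ and $p(\lambda_1p-\wt\Delta)=0$.

This establishes the counterparts of Proposition~\ref{prop-spectrum} and Section~\ref{sec-ext}. Beyond these, the proof of Proposition~\ref{prop-Q} and Appendix~\ref{app-proof} use only three facts: the generator has the form \eqref{generator}; the resident equilibrium is positive and stable; and the invader population changes only through births, deaths and changes of state of its own members, at per capita rates that are affine in $\bn$. All three hold here, so both proofs apply with $\wt\bn$, $\wt J$, $\wt\lambda$, $\wt\Delta$, type 1a and $T_0^1$ in place of $\bn^*$, $J$, $\lambda^*$, $\Delta$, type 2a and $T_0^2$. \qed

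\end{document}
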